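# Exact and deterministic correction of finite squeezing errors for unknown inputs and universal gates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the finite squeezing errors of a continuous-variable cluster state can be removed exactly, with probability one, and without any knowledge of the input state or the algorithm. Above a squeezing level that depends only on the maximum degree of the graph, single-mode operations and classical communication turn the Gaussian state into the ideal qubit cluster state on the same graph. A chain at 7.8 dB thus becomes a perfect quantum wire of any length, and a square lattice at 9.1 dB supports exact universal computation. If heralded erasures are allowed, their probability can be made exponentially small in the inverse squeezed variance. This lowers the previously reported thresholds for extracting qubit cluster states from 5.4 dB and 11.9 dB to 0.76 dB and 3.2 dB. The single-mode operations are non-Gaussian and are assumed to be ideal.

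## I. Introduction

In measurement-based quantum computation, an algorithm is run by measuring the sites of a cluster state one at a time [1]. Continuous-variable (CV) cluster states are attractive because they are generated deterministically from squeezed light [2]. Their squeezing is always finite, however, and the resulting errors accumulate during a computation.

Su, Weedbrook and Brádler showed that these errors can be undone exactly when the input is a known Gaussian state and the gates are Gaussian [3]. Their scheme tracks the covariance matrix and applies state-dependent displacements and one- or two-mode Gaussian unitaries. They left open the non-Gaussian regime, which is needed for universality.

Several results bear on that problem. Ohliger, Kieling and Eisert showed that Gaussian measurements cannot carry a qubit across a large Gaussian cluster state, and found a similar obstruction for non-Gaussian measurements on chains [4]. At fixed squeezing, measurement-based linear optics eventually becomes classically simulable [5]. Gottesman–Kitaev–Preskill (GKP) ancillas, combined with a qubit code, suppress the errors to any desired nonzero level [6,7].

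The closest work is the following. Pantaleoni, Baragiola and Menicucci identified a qubit cluster state inside the ideal CV one [8]. Han and Lau extracted it at finite squeezing, at the cost of random erasures [9]. Fong, Tullu and Lau used majorization [10,11] to convert a *two-mode* state into a Bell pair deterministically [12]. To our knowledge, no deterministic exact conversion was known for a many-mode lattice with one mode per site.

Here we give such a conversion. It acts on the resource state alone, so it applies to unknown inputs and to every gate. We also reduce the erasure probability of Ref. [9] exponentially.

The main idea concerns the choice of qubit. A qubit is formed from two values of a position quadrature. It would couple perfectly to a neighbouring mode if a certain Fourier coefficient of that mode's position distribution vanished. For a Gaussian distribution none of them vanishes. We let the neighbour perform a weak measurement after which at most one relevant coefficient survives, and announce which one. The qubit is then chosen to avoid it.

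Section II fixes the notation. Section III treats heralded correction and Sec. IV deterministic correction. Section V discusses computation and resources, and Sec. VI concludes. The longer derivations are in the appendices.

## II. Background

### A. Finitely squeezed cluster states

We set $[\hat q,\hat p]=i$. For a finite graph $G=(V,E)$ with edge signs $s_{vv'}=\pm1$, the CV cluster state is

$$
|\Psi_G\rangle=\prod_{vv'\in E}e^{\,i t s_{vv'}\hat q_v\hat q_{v'}}\,|\psi\rangle^{\otimes V},\qquad
\psi(q)=\sqrt{f(q)},\qquad f(q)=\sqrt{\epsilon/\pi}\,e^{-\epsilon q^2}. \tag{1}
$$

Up to single-mode squeezing it depends only on

$$
\kappa=t/\epsilon .
$$

We quote $10\log_{10}\kappa$ in dB. For $t=1$ this is the squeezing of the initial modes, as in Refs. [6,9]. The target is the ideal qubit cluster state

$$
|G\rangle=2^{-|V|/2}\sum_{z\in\{0,1\}^V}(-1)^{\sum_{vv'\in E}z_vz_{v'}}|z\rangle. \tag{2}
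$$

A *local protocol* consists of finitely many rounds of single-mode operations and classical communication. Each site may use unentangled ancillas. No joint operation on two sites is allowed.

### B. Basic single-mode operations

**Feedforward.** A known constant in $q_v$ contributes a known phase, linear in $\hat q_{v'}$, to each neighbour $v'$. The neighbour removes this phase, and we do so below without further comment. In particular, homodyne detection of $\hat q_v$ deletes $v$ from the graph.

**Filter.** Kraus operators that are functions of $\hat q_v$ commute with all the gates in Eq. (1). We may therefore analyse them as if they acted on $|\psi\rangle$ before the gates.

**Modular measurement.** Fix $h>0$ and write $q=h(x+n)$ with $x\in[-\frac12,\frac12)$ and $n\in\mathbb Z$. This factorizes the mode into an offset $x$ and a level $n$ [8]. Measuring the offset leaves the level register in a normalizable state with amplitudes $\sqrt{w(n)}$, where

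$$
w(n)=\frac{f(h(x+n))}{\sum_{n'}f(h(x+n'))}. \tag{3}
$$

**Pairing.** Let $P(n,n')\ge0$, for $n\ne n'$, be such that

$$
R(n)=w(n)-\tfrac12\sum_{n'}\big[P(n,n')+P(n',n)\big]\ge0 .
$$

Then

$$
\hat K_{nn'}=\sqrt{\frac{P(n,n')}{2}}\left(\frac{|0\rangle\langle n|}{\sqrt{w(n)}}+\frac{|1\rangle\langle n'|}{\sqrt{w(n')}}\right),\qquad
\hat K_n=\sqrt{\frac{R(n)}{w(n)}}\,|0\rangle\langle n| \tag{4}
$$

form a complete set of Kraus operators. The outcome $(n,n')$ has probability $P(n,n')$. It leaves a qubit $z$ with *equal* amplitudes, whose level is $n+\ell z$. We call $\ell=n'-n$ the *spacing*. The outcome $n$ reveals $q$ and deletes the vertex. Measurements of this type are used in bipartite entanglement concentration [11,12].

## III. Heralded error correction

### A. General formalism

Let every site perform the modular measurement with $h=\sqrt{\pi/t}$. The gate on each edge becomes $(-1)^{n_vn_{v'}}$. If every site then pairs its levels with odd spacing, this equals $(-1)^{z_vz_{v'}}$ up to known local phases. The sites that obtain a pair therefore hold an exact qubit cluster state, and the others are erased.

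The conversion of filtering failures into erasures is known [4,9,13]. What we optimize is the pairing. The protocol of Ref. [9] amounts to selecting $\{q-h,q\}$ with a fixed weight and balancing the two amplitudes afterwards. It fails with probability

$$
p_{\rm HL}=\tfrac12\int|f(q)-f(q-h)|\,dq=\operatorname{erf}\sqrt{\pi/4\kappa}, \tag{5}
$$

which decays only as $\kappa^{-1/2}$.

### B. Correcting errors up to erasures

**Theorem 1.** *For every graph $G$ and every $\kappa>0$, a local protocol converts $|\Psi_G\rangle$ exactly into $|G'\rangle$. The graph $G'$ is known, and is obtained from $G$ by deleting each vertex independently with probability*

$$
p_{\rm er}=\frac4\pi\sum_{k\ge0}\frac{(-1)^k}{2k+1}\,e^{-(2k+1)^2\pi\kappa/4}\;\le\;\frac4\pi\,e^{-\pi\kappa/4}. \tag{6}
$$

*No pairing with odd spacings at $h=\sqrt{\pi/t}$ has a smaller erasure probability.*

We pair adjacent levels, working inward from the two tails. For $k\ge1$ define

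$$
g_{\pm k}=\sum_{j\ge0}(-1)^j\,w\big(\pm(k+j)\big).
$$

These numbers are nonnegative because $w$ decreases away from $n=0$. Give the pair $\{\pm(k-1),\pm k\}$ the probability $2g_{\pm k}$. Since $g_{\pm k}+g_{\pm(k+1)}=w(\pm k)$, every level $n\neq0$ is used completely. The only remainder is

$$
R(0)=w(0)-g_1-g_{-1}=\sum_n(-1)^nw(n). \tag{7}
$$

Appendix A shows that $R(0)\ge0$ and that its average over the offset is Eq. (6). The erasures are independent because each pairing depends only on the offset at its own site.

A pair with odd spacing takes equal weight from the even and the odd levels. Any such pairing therefore leaves a total remainder of at least $|\sum_n(-1)^nw(n)|$, which proves optimality.

The scheme also tolerates impure sources. Excess momentum variance $\sigma^2$ is a random kick $e^{iu\hat q}$, which commutes with the filters and rotates the qubit by the angle $uh$. It causes independent phase flips with probability $(1-e^{-\sigma^2h^2/2})/2$. This rate is fixed by the spacing, which is the same as in Ref. [9].

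### C. Example 1

At 10 dB, Eq. (5) gives $0.31$, whereas Eq. (6) gives $5\times10^{-4}$. Solving the two equations at standard erasure tolerances gives the following squeezing thresholds.

| Erasure tolerance | Eq. (5) | Theorem 1 |
|---|---|---|
| $1/2$, the lower threshold of Ref. [9] | 5.4 dB | 0.76 dB |
| $0.407$, universality of the square lattice [14] | 7.4 dB | 1.6 dB |
| $0.249$, topological fault tolerance [15] | 11.9 dB | 3.2 dB |

## IV. Deterministic error correction

### A. General formalism

The probability in Eq. (6) never vanishes, so a long enough chain is almost always broken. To remove the erasures we let the spacings depend on measurement outcomes.

Let $G$ be bipartite, with parts $A$ and $B$ and at least one edge. Fix an order on $A$. For adjacent $a\in A$ and $b\in B$, let $k_{ab}$ be the number of neighbours of $b$ that precede $a$. Define

$$
\mu(k)=\frac{3^{k+1}+3(-1)^k-2}{4},\qquad m=\max_{a\in A}\sum_{b\sim a}\mu(k_{ab}). \tag{8}
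$$

The first values of $\mu$ are $1,1,7,19$. The integer $m$ is bounded in terms of the maximum degree, whatever the size of the graph.

**Theorem 2.** *If $\kappa\ge2(m+1)$, a local protocol converts $|\Psi_G\rangle$ exactly into $|G\rangle$ with probability one.*

The protocol uses the following fact, proved in Appendix B.

**Lemma.** *Let $m\geq1$, $\kappa\ge2(m+1)$ and $w(n)\propto\exp[-16(n+x)^2/5\kappa^2]$. For every set $F$ of at most $m$ positive integers, there is a pairing with $R\equiv0$ all of whose spacings satisfy $|\ell|\notin F$.*

### B. Correcting errors with certainty

Choose $h$ such that $t^2h^2=16\epsilon/5$, and write $\hat\theta_b=th\,\hat q_b$.

**Step 1: isolating one Fourier coefficient.** In the state $|\psi\rangle$ we have $\langle e^{ik\hat\theta}\rangle=c_k=e^{-4k^2/5}$. Hence $\theta \bmod 2\pi$ has the strictly positive density

$$
\omega(\theta)=1+2\sum_{k\ge1}c_k\cos k\theta
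$$

with respect to $d\theta/2\pi$. Moreover $\sum_{k\ge1}c_k=0.4908\ldots<\frac12$. Each $b\in B$ applies the filter

$$
\hat M_0=\sqrt{\frac{1-2\sum_{k\ge1}c_k}{\omega(\hat\theta_b)}},\qquad
\hat M_j=\sqrt{\frac{2c_j(1+\cos j\hat\theta_b)}{\omega(\hat\theta_b)}}\quad(j\ge1), \tag{9}
$$

which satisfies $\sum_j\hat M_j^2=1$.

Let $j_b$ be the outcome, and let $|\phi_b\rangle$ be the normalized state $\hat M_{j_b}|\psi\rangle$. In this state $\theta\bmod2\pi$ has density $1+\cos j_b\theta$, or density $1$ if $j_b=0$. Therefore

$$
\langle\phi_b|e^{ik\hat\theta_b}|\phi_b\rangle=0\qquad\text{for all integers }k\notin\{0,\pm j_b\}. \tag{10}
$$

**Step 2: choosing the qubits of $A$.** Each $a\in A$ performs the modular measurement. Since $\epsilon h^2=16/5\kappa^2$, its weights have the form required by the Lemma. The sites of $A$ then pair their levels in order, so as to achieve the following condition.

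> $(\ast)$ For every $b$, no sum $\sum_{a\sim b}\delta_a\ell_a$ with $\delta_a\in\{0,\pm1\}$ and an odd number of nonzero $\delta_a$ belongs to $\{0,\pm j_b\}$.

To see that this is possible, consider the turn of site $a$ and a neighbour $b$, and put $k=k_{ab}$. Let $\Sigma_{ab}$ be the set of signed sums of an even number of the $k$ spacings already chosen around $b$, including the empty sum. It has at most $e_k=[3^k+(-1)^k]/2$ elements. The set $\Sigma_{ab}+\{0,\pm j_b\}$ is symmetric and contains zero. It therefore has at most $(3e_k-1)/2=\mu(k)$ positive elements.

Let $F_a$ be the union of these positive elements over all $b\sim a$. Then $|F_a|\le m$. By the Lemma, site $a$ obtains with certainty a qubit with nonzero spacing $|\ell_a|\notin F_a$.

Now take any sum in $(\ast)$, and let $a$ be the last site with $\delta_a\ne0$. The sum equals $\pm\ell_a$ plus an element of $\Sigma_{ab}$. By the choice of $\ell_a$ it avoids $\{0,\pm j_b\}$, so $(\ast)$ holds.

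The state is now

$$
2^{-|A|/2}\sum_{z\in\{0,1\}^A}|z\rangle\bigotimes_{b\in B}e^{i\hat\theta_bS_b(z)}|\phi_b\rangle,\qquad
S_b(z)=\sum_{a\sim b}s_{ab}\,\ell_az_a . \tag{11}
$$

**Step 3: creating the qubits of $B$.** Let $\chi_b(z)=\sum_{a\sim b}z_a \bmod 2$. If $\chi_b(z)\ne\chi_b(z')$, then $z$ and $z'$ differ at an odd number of neighbours of $b$. The difference $S_b(z)-S_b(z')$ is then one of the sums in $(\ast)$. By Eq. (10), the vectors $e^{i\hat\theta_bS_b(z)}|\phi_b\rangle$ and $e^{i\hat\theta_bS_b(z')}|\phi_b\rangle$ are *exactly orthogonal*.

Let $\hat\Pi_b$ project onto the span of those vectors with $\chi_b=1$. It acts on mode $b$ alone and annihilates those with $\chi_b=0$. Site $b$ prepares an ancilla qubit in $|+\rangle$ and applies the unitary

$$
(1-\hat\Pi_b)\otimes\hat I+\hat\Pi_b\otimes\hat\sigma_z .
$$

In every term of Eq. (11), the mode is unchanged and the ancilla becomes $\hat\sigma_z^{\chi_b(z)}|+\rangle$.

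**Step 4: removing the modes of $B$.** Each $b$ measures $\hat\theta_b$ by homodyne detection. Apart from a factor independent of $z$, the outcome $\theta_b$ leaves the phase

$$
e^{i\theta_bS_b(z)}=\prod_{a\sim b}e^{i\theta_bs_{ab}\ell_az_a}.
$$

This is a product of known single-qubit phases, which the sites of $A$ undo. What remains is

$$
2^{-|A|/2}\sum_z|z\rangle\bigotimes_{b\in B}\hat\sigma_z^{\chi_b(z)}|+\rangle=|G\rangle .
$$

No step has a failure outcome, so Theorem 2 is proved.

### C. Example 2

Suppose every site of $B$ has at most two neighbours, as when each edge of a graph is subdivided by a new vertex. Then $\mu(k_{ab})=1$, and $m$ is the maximum degree in $A$. Site $a$ only has to avoid the numbers $j_b$ announced by its neighbours, so all sites of $A$ can act in parallel.

For the full square lattice, order $A$ row by row. The four neighbours of a bulk site have $k_{ab}=0,1,2,3$, so $m=1+1+7+19=28$.

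| Graph | $m$ | Sufficient squeezing |
|---|---|---|
| Chain of any length | 2 | $\kappa=6$ (7.8 dB) |
| Subdivided honeycomb lattice | 3 | $\kappa=8$ (9.03 dB) |
| Subdivided graph of maximum degree $\Delta\ge2$ | $\Delta$ | $\kappa=2\Delta+2$ |
| Square lattice, every site kept | 28 | $\kappa=58$ (17.7 dB) |

The first row gives a perfect quantum wire of unlimited length at constant squeezing. The no-go result for chains in Ref. [4] is formulated for projective measurements and fixed logical subspaces. Our protocol uses weak measurements, returns to a mode after hearing from its neighbours, and lets the subspaces depend on the outcomes. The obstruction thus disappears for general local protocols.

### D. Arbitrary graphs and qudits

With a larger constant, neither bipartiteness nor the restriction to qubits is needed.

**Theorem 3.** *For all integers $\Delta\ge1$ and $d\ge2$ there is a finite $\kappa_0(\Delta,d)$ with the following property. If $G$ has maximum degree at most $\Delta$ and $\kappa\ge\kappa_0$, a local protocol converts $|\Psi_G\rangle$ exactly, with probability one, into the $d$-dimensional qudit cluster state on $G$.*

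The proof uses a different construction and is given in Appendix C.

## V. Universal computation

### A. Unknown inputs and non-Gaussian gates

Take a square-lattice CV cluster state with $\kappa\ge8$. Keep the sites $(2i,2j)$, the sites $(2i+1,2j)$, and the sites $(2i,2j+1)$ with $i+j$ even. Delete all others by homodyne detection. The remaining graph is the subdivided honeycomb lattice, to which Theorem 2 applies.

Measuring $\hat\sigma_y$ on the subdividing qubits gives the honeycomb cluster state, up to known local Clifford gates. Further Pauli measurements convert this deterministically into a square-lattice cluster state with constant overhead [16].

An input qubit, encoded in any two-dimensional subspace, is attached by a Bell measurement with a cluster qubit. It may be unknown, non-Gaussian, or entangled with other systems. The one-way model [1] then implements any qubit circuit exactly. We conclude:

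**Corollary.** *A square-lattice CV cluster state with $\kappa\ge8$ implements any quantum circuit on unknown qubit inputs with no finite squeezing error and no probability of failure. The overhead over the ideal qubit one-way model is a constant factor.*

This includes any unitary on finitely many Fock levels of finitely many modes, once these levels are encoded in qubits.

### B. Temporal cluster states and classical resources

The protocol behind the Corollary has a fixed number of rounds, and each site communicates only with its neighbours. On a temporal square-lattice cluster state [17] it therefore needs a fixed number of programmable single-mode stations and delay lines. This keeps the constant element count of Ref. [3]. No covariance matrix is tracked, because the correction does not depend on the computation.

The quad-rail lattice used in Ref. [3] has edge weights $\pm\frac14\tanh2r$ and $\epsilon=\operatorname{sech}2r$, where $r$ is the source squeezing [18]. Keeping one of the four modes at each site gives Eq. (1) with $\kappa=\frac14\sinh2r$, so our theorems apply. If joint operations on those four modes are allowed, that particular lattice splits into two-mode states, and Ref. [12] applies link by link. No such splitting is available with one mode per site.

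### C. Necessary resources

Our scheme uses non-Gaussian operations, a finite-dimensional encoding and a minimum amount of squeezing. Gaussian measurements are excluded by Ref. [4]. The other two requirements are also unavoidable for exact deterministic transport.

To see this, cut a chain at one edge. The gates within each half do not affect the Schmidt weights, which are therefore those of the two-mode cluster state. One mode of that state has

$$
\langle\hat q^2\rangle=\frac1{2\epsilon},\qquad \langle\hat p^2\rangle=\frac\epsilon2+\frac{t^2}{2\epsilon},
$$

and no $qp$ correlation. Its symplectic eigenvalue is $\frac12\sqrt{1+\kappa^2}$, so the largest Schmidt weight is $2/(1+\sqrt{1+\kappa^2})$.

The largest Schmidt weight cannot decrease on average under a local protocol [10]. Exact deterministic transport of a $d$-level system would create a maximally entangled pair across the cut. It therefore requires

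$$
d\le\tfrac12\Big(1+\sqrt{1+\kappa^2}\Big). \tag{12}
$$

For $d=2$ this is $\kappa\ge\sqrt8$, the two-mode threshold of Ref. [12]. The threshold for perfect qubit wires thus lies between $\sqrt8$ and $6$, that is, between 4.5 dB and 7.8 dB.

## VI. Conclusion

Exact deterministic correction of finite squeezing errors, previously available for known Gaussian states and Gaussian gates, extends to unknown encoded inputs and universal gates. It needs only single-mode operations and a constant amount of squeezing. With heralded erasures, the square lattice is already universal above about 1.6 dB.

We have assumed ideal local operations, and Theorems 2 and 3 also assume a pure resource state. Our thresholds are therefore directly comparable with those of Ref. [9], but not with GKP thresholds [6,7], which include the imperfection of the non-Gaussian ancillas. We have not given an optical realization of the filters. Such a realization, the effect of loss, and the exact threshold for a chain remain open.

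## Appendix A: The erasure probability

The joint density of the offset $x$ and the level $n$ is $hf(h(x+n))$. The Fourier transform of $f$ is $e^{-u^2/4\epsilon}$. With $h^2=\pi/t$, Poisson summation gives

$$
h\sum_n(-1)^nf(h(x+n))=2\sum_{k\ge0}e^{-(2k+1)^2\pi\kappa/4}\cos[(2k+1)\pi x]. \tag{A1}
$$

The right side is the Jacobi function $\vartheta_2(\pi x,Q)$ with $Q=e^{-\pi\kappa}$. Its product formula is

$$
\vartheta_2(\pi x,Q)=2Q^{1/4}\cos\pi x\prod_{j\ge1}(1-Q^{2j})(1+2Q^{2j}\cos2\pi x+Q^{4j}),
$$

which is nonnegative for $|x|\le\frac12$. Hence $R(0)\ge0$.

Integrating Eq. (A1) over $|x|\le\frac12$ gives the series in Eq. (6). The series alternates and its terms decrease in magnitude, so its first term is an upper bound.

## Appendix B: Pairing with forbidden spacings

Let $W(k)$ be the sum of the $k$ largest values of $w$, and put $N=m+1\ge2$.

### 1. The heaviest levels carry less than half of the weight

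Put $\gamma=16/5\kappa^2$ and $u=2N/\kappa\le1$. Then $\gamma N^2=0.8u^2$ and $\gamma\le0.2$. By Poisson summation,

$$
\sum_ne^{-\gamma(n+x)^2}\ge\sqrt{\pi/\gamma}\,\Big(1-2\sum_{k\ge1}e^{-\pi^2k^2/\gamma}\Big)\ge0.99\,\kappa ,
$$

where we used $\sqrt{5\pi/16}=0.9908\ldots$.

The $N$ heaviest levels correspond to $N$ points $y=n+x$ with unit spacing and $|y|\le N/2$. They satisfy $\gamma y^2\le0.2$ and

$$
\sum y^2\ge\frac{N(N^2-1)}{12}\ge\frac{N^3}{16}.
$$

Since $e^{-s}\le1-0.9s$ for $0\le s\le0.2$, we obtain $\sum e^{-\gamma y^2}\le N(1-0.045u^2)$. The function $u(1-0.045u^2)$ increases on $[0,1]$, so

$$
W(N)\le\frac{u(1-0.045u^2)}{1.98}\le\frac{0.955}{1.98}<\frac12 . \tag{B1}
$$

### 2. Existence of the pairing

Call $(n,n')$ *allowed* if $|n-n'|\notin F\cup\{0\}$. It suffices to find a distribution $P$ on allowed pairs whose two marginals both equal $w$, since then $R\equiv0$.

For $I\subseteq\mathbb Z$, let $\Gamma(I)$ be the set of levels that form an allowed pair with some element of $I$. By Strassen's theorem [19], such a $P$ exists if and only if $w(I)\le w(\Gamma(I))$ for every $I$. With $J=\mathbb Z\setminus\Gamma(I)$, this condition reads

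$$
w(I)+w(J)\le1 .
$$

It is trivial if $I$ or $J$ is empty. Otherwise every difference between an element of $I$ and an element of $J$ lies in $\{0\}\cup F\cup(-F)$. Both sets are then finite. The elementary bound $|I-J|\ge|I|+|J|-1$ for sets of integers gives

$$
|I|+|J|\le 2m+2=2N .
$$

The function $W$ is increasing and concave. Together with Eq. (B1), this gives

$$
w(I)+w(J)\le W(|I|)+W(|J|)\le2W(N)<1 ,
$$

which proves the Lemma.

The admissible $P$ form a compact convex set. Choosing the one that minimizes $\sum P(n,n')^2$ makes the pairing a measurable function of the offset $x$.

## Appendix C: Arbitrary graphs

The plan is to split each mode into independent registers, each of which serves a set of well-separated edges.

Colour the edges so that two edges of the same colour neither share a vertex nor are joined by an edge. Each edge conflicts with at most $2\Delta(\Delta-1)$ others, so $C=2\Delta^2$ colours suffice. Choose distinct primes $d_1,\dots,d_C\ge2d^2$, and put $D=\prod_id_i$.

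### 1. Reduction to a nearly uniform qudit

Every site performs the modular measurement with $th^2=2\pi/D$. The gates become $e^{\pm2\pi i\,n_vn_{v'}/D}$ and depend only on the residues $\rho=n\bmod D$. Each site therefore stays in the span of the $D$ orthonormal vectors

$$
|\rho\rangle=u(\rho)^{-1/2}\sum_{n\equiv\rho}\sqrt{w(n)}\,|n\rangle,\qquad u(\rho)=\sum_{n\equiv\rho}w(n).
$$

Before the gates, its amplitudes in this basis are $\sqrt{u(\rho)}$. Poisson summation gives

$$
u(\rho)\propto1+2\sum_{k\ge1}e^{-\pi\kappa k^2/2D}\cos\frac{2\pi k(x+\rho)}{D}.
$$

Thus $u$ tends to the uniform distribution as $\kappa\to\infty$, uniformly in $x$.

### 2. Splitting into layers

Identify $\mathbb Z_D$ with $\prod_i\mathbb Z_{d_i}$. Define stochastic matrices

$$
T_i(\rho_i,y_i)=\frac{1-\eta_i}{d_i}+\eta_i\,\delta_{\rho_iy_i},\qquad\eta_i=\frac1{3d_i},
$$

and put $T=\bigotimes_iT_i$. The matrix $T$ is invertible and fixes the uniform distribution. Hence there is a $\kappa_0(\Delta,d)$ such that $T^{-1}u$ is a probability distribution for all $x$ whenever $\kappa\ge\kappa_0$.

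Each site applies the filter

$$
\hat M_y=\sum_\rho\sqrt{\frac{T(\rho,y)\,(T^{-1}u)(y)}{u(\rho)}}\;|\rho\rangle\langle\rho| ,
$$

which satisfies $\sum_y\hat M_y^2=1$. After the outcome $y$, the weights are the product $\prod_iT_i(\rho_i,y_i)$. The $i$th factor is at most $4/(3d_i)$.

By the Chinese remainder theorem,

$$
e^{2\pi i\rho\rho'/D}=\prod_ie^{2\pi i\,b_i\rho_i\rho_i'/d_i},\qquad b_i\not\equiv0\pmod{d_i}.
$$

Both the weights and the gates now factorize, so the whole state is a tensor product of $C$ layers.

### 3. Concentration on each edge

In layer $i$, every site that is not on an edge of colour $i$ measures $\rho_i$, and its neighbours undo the resulting phases. By the choice of colouring, this leaves an independent two-site state on each edge of colour $i$.

The amplitude matrix of such a state is $\sqrt{d_i}$ times a unitary Fourier matrix, multiplied on each side by a diagonal matrix with entries at most $\sqrt{4/(3d_i)}$. Its largest Schmidt weight is therefore at most

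$$
d_i\Big(\frac4{3d_i}\Big)^2=\frac{16}{9d_i}<\frac1{d^2}.
$$

By Nielsen's theorem [10], a pure state whose Schmidt weights are all at most $1/d^2$ can be converted, exactly and with certainty, into a maximally entangled state of dimension $d^2$. Every edge now carries two maximally entangled pairs of dimension $d$.

Each site finally prepares a qudit in the uniform superposition. For each edge, one qudit is teleported across, the controlled-Z gate is applied locally, and the qudit is teleported back. The result is the qudit cluster state on $G$, which proves Theorem 3.
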